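\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\cG{{\mathcal G}} \def\cH{{\mathcal H}} \def\cI{{\mathcal I}}
\def\cL{{\mathcal L}} \def\cM{{\mathcal M}} \def\cR{{\mathcal R}}
\def\cT{{\mathcal T}} \def\cV{{\mathcal V}} \def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}} \def\cZ{{\mathcal Z}}
\def\bs{{\mathbf s}} \def\bff{{\mathbf f}} \def\bg{{\mathbf g}}
\def\bh{{\mathbf h}} \def\bN{{\mathbf N}}
\def\kf{\kappa_{\rm fin}} \def\km{\kappa_{\min}}
\def\wh{\widehat} \def\wt{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
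\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Degenerate matrix moment problems]
{Degenerate matrix moment problems in generalized Nevanlinna and
Stieltjes classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indefinite truncated Hamburger and Stieltjes moment problems are
solved for an arbitrary finite sequence of Hermitian $p\times p$
matrices. Nothing is assumed about the block Hankel matrix, the parity
of the problem, or the number $\kappa$ of negative squares. The values of
$\kappa$ for which a solution exists are computed from ranks and inertia
of Hankel matrices. All solutions are given by one linear fractional
transformation, and the index of a solution is expressed exactly in terms
of its parameter. For $p=1$ the Hamburger criterion reduces to a theorem
of Derkach, Hassi, and de Snoo.
\end{abstract}

\maketitle

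\section{Introduction}

This paper is concerned with the truncated moment problem for a sequence
$\bs=(s_0,\dots,s_\ell)$ of Hermitian $p\times p$ matrices, when the
solutions are allowed to have finitely many negative squares. The
classical problem and the known indefinite results are recalled first.

In the Hamburger problem one looks for a nonnegative matrix measure $\mu$
on $\dR$ with $\int t^j\,d\mu(t)=s_j$ for $0\le j\le\ell$. The problem is
\emph{even} or \emph{odd} according to the parity of $\ell$. Put
\[
 n=[\ell/2],\qquad S_n=(s_{i+j})_{i,j=0}^n,\qquad
 s(z)=-\frac{s_0}{z}-\dots-\frac{s_\ell}{z^{\ell+1}} .
\]
The Stieltjes transform of a solution is a Nevanlinna function $\varphi$
with
\begin{equation}\label{exp}
 \varphi(z)=s(z)+o(z^{-\ell-1}).
\end{equation}
Here and below the symbols $o$ and $O$ refer to $z\to\infty$
nontangentially in $\dC_+$. For solvability $S_n\ge0$ is necessary and
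$S_n>0$ is sufficient. A singular $S_n$ requires a further condition; see
\cite{CF} for $p=1$ and \cite{Bol,CH,FKM} for matrices.

\begin{defn}[\cite{KL}]
Let $\varphi$ be a $p\times p$ matrix function meromorphic in $\dC_+$.
Its \emph{index} $\kappa(\varphi)\in\dZ_+\cup\{\infty\}$ is the supremum
of the numbers of negative squares of the forms
\begin{equation}\label{form}
 \sum_{j,k}x_k^*\,\frac{\varphi(w_j)-\varphi(w_k)^*}{w_j-\bar w_k}\,x_j,
 \qquad x_j\in\dC^p,
\end{equation}
over all finite sets of points $w_j\in\dC_+$ where $\varphi$ is
holomorphic. The functions of finite index $\kappa$ form the
\emph{generalized Nevanlinna class} $\bN_\kappa$.
\end{defn}

The following two problems are the matrix forms of those in \cite{DHS}.

\smallskip\noindent
\textbf{Interpolation problem $IP_\kappa(\bs,\ell)$}: describe the set
$\cI_\kappa(\bs,\ell)$ of all $\varphi\in\bN_\kappa$ which satisfy
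\eqref{exp}.

\smallskip\noindent
\textbf{Moment problem $MP_\kappa(\bs,\ell)$}: describe the set
$\cM_\kappa(\bs,\ell)$, which equals $\cI_\kappa(\bs,\ell)$ for even
$\ell$, and for odd $\ell$ consists of those
$\varphi\in\cI_\kappa(\bs,\ell)$ for which $\psi=z^{\ell+1}(\varphi-s)$
satisfies
\begin{equation}\label{int}
 \int_\eta^\infty\|\IM\psi(iy)\|\,\frac{dy}{y}<\infty
 \quad\text{for large }\eta .
\end{equation}

Write $\nu_-$ and $\nu_0$ for the numbers of negative and zero
eigenvalues. For invertible $S_n$, descriptions of the solutions go back
to \cite{Dym,Der}; a scalar Schur algorithm was developed in
\cite{Dere,ADL}, and nondegenerate matrix interpolation was studied in
\cite{AD}. The closest earlier result concerns singular $S_n$ with $p=1$.

\begin{thm}[\cite{DHS}]\label{thm:DHS}
Let $p=1$ and $\det S_n=0$. The above problems are solvable precisely
when $\kappa\ge\nu_-(S_n)+\nu_0(S_n)$, or when $\kappa=\nu_-(S_n)$ and
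$\bs$ is recursively generated. In the second case the solution is
unique.
\end{thm}

The solutions are also parametrized in \cite{DHS}, with an index shift
that depends on the behavior of the parameter at the origin. A similar
gap in the values of $\kappa$ was found for scalar Nevanlinna--Pick
interpolation in \cite{Wor}, and an operator theory for degenerate spaces
is developed in \cite{SW}. No solution of the degenerate indefinite
moment problem with $p>1$ seems to be available. The algorithm of
\cite{DHS} runs through the indices $j$ with $\det S_j\ne0$, and for
$p>1$ there may be none even if $s_0\neq0$. Moreover, the statement of
Theorem~\ref{thm:DHS} is false for matrices; see the example in
Section~\ref{sec:solv}.

To state the main results, let $H_{a,b}=(s_{i+j})_{0\le i<a,\,0\le j<b}$
and
\[
 \rho_j=\rank H_{\ell+1-j,\,j+1}-\rank H_{\ell+1-j,\,j}
 \quad(0\le j\le\ell),\qquad \rho_{\ell+1}=0 .
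\]
These numbers are known from partial realization theory
\cite{Tet,HJ,BR}. There are integers $0\le k_1,\dots,k_p\le\ell+1$, the
\emph{Kronecker indices} of $\bs$, such that $\rho_j=\#\{i:k_i>j\}$; this
is reproved in Proposition~\ref{prop:rank}. Define
\begin{equation}\label{kmin}
 \km=\nu_-(S_n)+\sum_{j=n+1}^{\ell}\rho_j,\qquad
 \gamma=\#\{j:\,0\le j\le n,\ \rho_j=0\}.
\end{equation}

\begin{thm}\label{thm:A}
For arbitrary $p$, $\ell$, and Hermitian $s_0,\dots,s_\ell$, each of the
problems $MP_\kappa(\bs,\ell)$ and $IP_\kappa(\bs,\ell)$ is solvable if
and only if
\[
 \kappa=\km\qquad\text{or}\qquad\kappa\ge\km+\gamma .
\]
If $\kappa=\km$ and $\gamma>0$, the solution is unique and rational. In
every other solvable case there are infinitely many rational solutions.
\end{thm}

For $p=1$ there is a single Kronecker index $k$, and
$\nu_0(S_n)=|k-n-1|$. The cases $k\le n$ and $k>n+1$ together give
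Theorem~\ref{thm:DHS}.

The description of the solutions involves a second index. Count the
negative squares of \eqref{form} only on the vectors with
$\sum_jw_j^mx_j=0$ for $0\le m<N$. The count does not increase with $N$,
and its limit will be called the \emph{finite index} $\kf(\varphi)$. It
is the part of $\kappa(\varphi)$ which comes from generalized poles other
than $\infty$; see Remark~\ref{rem:fin}. For a $2p\times2p$ matrix
function $W=(w_{ij})_{i,j=1}^2$ put
$\cT_W[\tau]=(w_{11}\tau+w_{12})(w_{21}\tau+w_{22})^{-1}$.

\begin{thm}\label{thm:B}
There is a matrix polynomial $W$, computed from $\bs$ in $\ell+1$ steps,
such that for every $\kappa$ the formula $\varphi=\cT_W[\tau]$ is a
bijection between $\cI_\kappa(\bs,\ell)$ and the set of generalized
Nevanlinna functions $\tau=(\tau_{ij})_{i,j=1}^p$ with
\begin{equation}\label{adm}
 \tau_{ij}(z)=o(z^{k_i+k_j-\ell-1}),\qquad 1\le i,j\le p,
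\end{equation}
and $\kf(\tau)=\kappa-\km$. For odd $\ell$ one has
$\varphi\in\cM_\kappa(\bs,\ell)$ if and only if, in addition, the
function $\sigma=(z^{\ell+1-k_i-k_j}\tau_{ij})_{i,j=1}^p$ satisfies
\eqref{int}.
\end{thm}

For $\kappa=\km$ these parameters are written out in terms of ordinary
Nevanlinna functions and polynomials in Proposition~\ref{prop:zero}.

In the indefinite \emph{Stieltjes problem} one prescribes
$\kappa'=\kappa(z\varphi)$ as well. For scalar nondegenerate data it was
treated in \cite{DK}; see also \cite{Kov}. Let $\km'$ and $\gamma'$ be
the numbers \eqref{kmin} for the shifted sequence
$\bs'=(s_1,\dots,s_\ell)$; both are zero if $\ell=0$. For degenerate data
the next result appears to be new even when $p=1$.

\begin{thm}\label{thm:C}
A function $\varphi\in\cI_\kappa(\bs,\ell)$ with $z\varphi\in\bN_{\kappa'}$
exists if and only if either $(\kappa,\kappa')=(\km,\km')$, or
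\[
 \kappa\ge\km+\gamma\quad\text{and}\quad\kappa'\ge\km'+\gamma'.
\]
It is unique precisely when $(\kappa,\kappa')=(\km,\km')$ and
$\gamma+\gamma'>0$. Moreover, $W$ in Theorem~\ref{thm:B} can be chosen so
that, for a diagonal matrix $D$ with entries $0$ and $1$ and for all
$\varphi=\cT_W[\tau]$,
\begin{equation}\label{stind}
 \kappa(z\varphi)=\km'+\kf(z\,z^{-D}\tau z^{-D}).
\end{equation}
\end{thm}

Section~2 derives a formula for the finite index in terms of the graph of
a function. Section~3 treats the basic problem \eqref{adm}. Section~4
contains the Schur algorithm, which is a $J$-unitary version of the matrix
Berlekamp--Massey algorithm \cite{DMK,BR}. The three theorems are proved
in Section~5, and two elementary lemmas are placed in the Appendix. The
idea of working with graphs in an indefinite inner product space goes
back to \cite{BH}. Operator valued data and problems with several
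interpolation nodes are not considered.

\section{Preliminaries}

\subsection{Hermitian forms and the finite index}
Put $F^\#(z)=F(\bar z)^*$ and $x^+=\max\{x,0\}$, and let
$\xi_1,\dots,\xi_p$ be the standard basis of $\dC^p$. For
$E=\diag(e_1,\dots,e_p)$ with integer entries write
$z^E=\diag(z^{e_i})$ and $z^{E-m}=z^{-m}z^E$. If $\cV$ carries a
Hermitian form, then $\nu_-(\cV)$ is the supremum of the dimensions of
its negative definite subspaces, and
$\nu_0(\cL)=\dim(\cL\cap\cL^\perp)$ for a subspace $\cL$. The residue
$\Res_\infty$ is minus the coefficient of $1/z$, so that all residues of
a rational function add up to zero.

A function $\varphi$ meromorphic in $\dC_+$ is extended to $\dC_-$ by
$\varphi=\varphi^\#$. Let $\Omega$ be $\dC_+$ minus a discrete closed
subset which contains the poles of $\varphi$, and let $\Omega^*$ be its
mirror image in $\dC_-$. Denote by $\cR$ the space of $\dC^p$-valued
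rational functions whose finite poles are simple and lie in $\Omega$; it
contains the polynomials. Put $\cR_N=\{f\in\cR:f=O(z^{-N})\}$ and
\[
 [f,g]_\varphi=\sum_{w\in\Omega\cup\Omega^*}\Res_w\,g^\#\varphi f,
 \qquad f,g\in\cR .
\]
This form is Hermitian. For $f=\sum_jx_j/(z-w_j)$ the number
$[f,f]_\varphi$ equals \eqref{form}, and $f\in\cR_{N+1}$ means that
$\sum_jw_j^mx_j=0$ for $0\le m<N$. Hence
\[
 \kappa(\varphi)=\nu_-(\cR_1),\qquad
 \kf(\varphi)=\nu_-(\cR_N)\quad\text{for all large }N .
\]
These numbers do not depend on $\Omega$, because the zeros of the
denominator of $f$ can be moved slightly and the form changes
continuously. Since $\cR_N$ has finite codimension in $\cR_1$, one has
$\kf(\varphi)<\infty$ if and only if $\kappa(\varphi)<\infty$.

In the rest of this section $s=s^\#$ is any rational matrix function,
$E=\diag(e_i)$ has integer entries, and it is assumed that
\begin{equation}\label{frame}
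 z^{-E}(\varphi-s)z^{-E}=o(z).
\end{equation}
Introduce the space and the Hermitian form
\[
 \cV=\{f\in\cR:\ z^Ef=O(1/z)\},\qquad
 \langle f,g\rangle=[f,g]_\varphi+\Res_\infty g^\#sf .
\]

\begin{lem}\label{lem:approx}
With respect to this form, $\nu_-(\cV)=\kf(\varphi)$.
\end{lem}

\begin{proof}
For large $N$ one has $\cR_N\subset\cV$, and the two forms agree on
$\cR_N$. Hence $\nu_-(\cV)\ge\kf(\varphi)$.

Let $f,g\in\cV$, let $y$ be large with $iy\in\Omega$, and put
$\chi_y=iy/(iy-z)$ and $\omega_y=\chi_y^\#\chi_y=y^2/(y^2+z^2)$. Let $Z$
be the set of finite poles of $f$ and $g^\#$, and $Z'$ that of $g^\#sf$.
The residue theorem for $\omega_yg^\#sf$ gives
\[
\begin{split}
 \langle\chi_yf,\chi_yg\rangle
 &=\sum_{w\in Z}\Res_w\omega_yg^\#\varphi f
  -\sum_{w\in Z'}\Res_w\omega_yg^\#sf\\
 &\quad+\sum_\pm\frac{\pm y}{2i}\,\bigl(g^\#(\varphi-s)f\bigr)(\pm iy).
\end{split}
\]
As $y\to\infty$, $\omega_y\to1$ locally uniformly, so the first line
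tends to $\langle f,g\rangle$. The second line tends to zero, since
$g^\#(\varphi-s)f=o(1/y)$ at $\pm iy$ by \eqref{frame} and symmetry.
Therefore multiplication by a suitable $\chi_y$ maps a given
finite-dimensional negative subspace of $\cV$ onto a negative subspace of
$\cV$, and lowers the order of growth at $\infty$ by one. After finitely
many such steps the subspace lies in $\cR_N$.
\end{proof}

\begin{rem}\label{rem:fin}
The following interpretation is not used in the proofs. Take a minimal
realization of $\varphi\in\bN_\kappa$ by a selfadjoint relation in a
Pontryagin space; cf.\ \cite{KL}. Then $\cR_1$ is mapped isometrically
onto a dense subspace, and division by $z-w$ corresponds to the
resolvent. For large $N$ the orthogonal complement of the image of
$\cR_N$ is therefore the root subspace $\cL_\infty$ at $\infty$. By
Lemma~\ref{lem:inertia},
$\kf(\varphi)=\kappa-\nu_-(\cL_\infty)-\nu_0(\cL_\infty)$. This is
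$\kappa$ minus the multiplicity of $\infty$ as a generalized pole of
nonpositive type.
\end{rem}

\subsection{The finite index in terms of the graph}
Pairs $\bff=(u,f)$ and $\bg=(v,g)$ are regarded as columns, and
\[
 J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
 \bg^\#J\bff=g^\#u-v^\#f,\qquad
 \{\bff,\bg\}=-\sum_{w\in\Omega^*}\Res_w\,\bg^\#J\bff .
\]
Let $\cL$ be the finite-dimensional space of polynomials in $\cV$, and
define
\begin{align*}
 \cX&=\{(u,f)\in\cR\times\cR:\ u-\varphi f\text{ is holomorphic in }
 \Omega\},\\
 \cY&=\{(u,f)\in\cX:\ z^Ef=O(1/z),\ z^{-E}(u-sf)=O(1/z)\},\\
 \cZ&=\{(u,f)\in\cY:\ u,f\text{ are polynomials and }u=\varphi f
 \text{ in }\Omega^*\}.
\end{align*}

\begin{prop}\label{prop:graph}
The form $\{\cdot,\cdot\}$ is Hermitian on $\cY$, and
\begin{equation}\label{graph}
 \kf(\varphi)=\nu_-(\cL)+\nu_0(\cL)+\nu_-(\cY)-\dim\cZ .
\end{equation}
\end{prop}

\begin{proof}
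Let $(u,f)\in\cX$ and $g\in\cV$. In $\Omega$ the functions
$g^\#\varphi f$ and $g^\#u$ have the same residues. The residue theorem
for $g^\#u$ thus gives
\begin{equation}\label{star}
 \langle f,g\rangle=\sum_{w\in\Omega^*}\Res_wg^\#(\varphi f-u)
 +\Res_\infty g^\#(sf-u).
\end{equation}
If $(u,f)\in\cY$, then $g^\#(sf-u)=O(z^{-2})$ and the last term vanishes.
If also $(v,g)\in\cY$, then $g^\#\varphi-v^\#$ is holomorphic in
$\Omega^*$, and \eqref{star} becomes $\langle f,g\rangle=\{\bff,\bg\}$.
So the projection $(u,f)\mapsto f$ of $\cY$ into $\cV$ preserves the
forms.

The range of this projection is $\cL^\perp$. Indeed, it is contained in
$\cL^\perp$ by \eqref{star}. Conversely, let $f\in\cL^\perp$. Choose $u$
with $(u,f)\in\cX$, and adjust its polynomial part so that $u-sf=O(1/z)$.
For $e_i<0$, \eqref{star} with $g=z^m\xi_i$, $0\le m<-e_i$, shows that
$(u-sf)_i=O(z^{e_i-1})$. For $e_i\ge0$ this estimate already holds. Hence
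$(u,f)\in\cY$. It follows that $\nu_-(\cL^\perp)=\nu_-(\cY)$.

Next, the projection maps $\cZ$ injectively into $\cL\cap\cV^\perp$,
again by \eqref{star}. To see that it is onto, let
$f\in\cL\cap\cV^\perp$ and take $u$ with $(u,f)\in\cY$; then $u$ is a
polynomial. Apply \eqref{star} to
\[
 g=\xi_i\prod_{m=0}^{e_i^+}(z-w_m)^{-1}\in\cV
\]
with distinct $w_m\in\Omega$. It shows that all divided differences of
order $e_i^+$ of $(\varphi f-u)_i$ vanish in $\Omega^*$. So this function
is a polynomial of degree less than $e_i^+$, and is zero if $e_i\le0$.
Adding these polynomials to the components of $u$ gives an element of
$\cZ$. Thus $\dim(\cL\cap\cV^\perp)=\dim\cZ$, and \eqref{graph} follows
from Lemmas~\ref{lem:approx} and~\ref{lem:inertia}.
\end{proof}

\section{Basic interpolation problems}

From now on the empty sequence is allowed; it has $\ell=n=-1$ and $s=0$.
In this section $K=\diag(k_1,\dots,k_p)$ is any matrix with nonnegative
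integer entries. A meromorphic function $\tau$ is called
\emph{admissible} if it satisfies \eqref{adm}. Put
\begin{equation}\label{gam}
 e_i=k_i-n-1,\qquad
 \gamma_K=(n+1-\max k_i)^+=\Bigl\lceil\frac{\ell+1-2\max k_i}{2}
 \Bigr\rceil^+ .
\end{equation}
As $\ell\ge2n$, an admissible $\tau$ satisfies \eqref{frame} with $s=0$
and $E=\diag(e_i)$. The corresponding spaces are marked with the
subscript $\tau$. The form vanishes on $\cL_\tau$, whose dimension is
$\sum_i(-e_i)^+$. Hence \eqref{graph} reads
\begin{equation}\label{basic}
 \kf(\tau)=\sum_i(-e_i)^++\nu_-(\cY_\tau)-\dim\cZ_\tau .
\end{equation}

\subsection{The values of the finite index}

\begin{lem}\label{lem:scalar}
Let $m\in\dZ$ and $\alpha,\beta\in\dZ_+$ satisfy $2\alpha\ge m$ and
$2\beta\ge m-1$. Then there is a real scalar rational function
$\theta\ne0$ with $\theta=o(z^{-m})$, $\kf(\theta)=\alpha$, and
$\kf(z\theta)=\beta$.
\end{lem}

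\begin{proof}
Take $2\min\{\alpha,\beta\}+1$ positive points and give them the signs
$+,-,\dots,-,+$ in increasing order. Take $|\alpha-\beta|$ negative points
and give them all the sign of $\beta-\alpha$. Call the points
$x_1<\dots<x_r$ and their signs $\varepsilon_j$. The number $d$ of sign
changes is $2\alpha$ if $\alpha\le\beta$ and $2\beta+1$ otherwise, so
$d\ge m$. Let $q$ be a real polynomial of degree $r-1-d$ with one zero in
each interval $(x_j,x_{j+1})$ for which
$\varepsilon_j=\varepsilon_{j+1}$. For a suitable choice of the sign,
\[
 \theta=\pm\frac{q(z)}{\prod_j(z-x_j)}=\sum_j\frac{c_j}{x_j-z},
 \qquad \varepsilon_jc_j>0,\qquad\theta=O(z^{-d-1}).
\]
For scalar $f\in\cR_N$ with large $N$ the residue theorem gives
$[f,f]_\theta=\sum c_j|f(x_j)|^2$ and
$[f,f]_{z\theta}=\sum c_jx_j|f(x_j)|^2$, and the values $f(x_j)$ are
arbitrary. Exactly $\alpha$ of the $c_j$ and $\beta$ of the $c_jx_j$ are
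negative.
\end{proof}

\begin{prop}\label{prop:gap}
Every admissible $\tau\not\equiv0$ has $\kf(\tau)\ge\gamma_K$. For every
integer $\alpha\ge\gamma_K$ there are infinitely many admissible rational
$\tau$ with $\kf(\tau)=\alpha$.
\end{prop}

\begin{proof}
For the first claim one may assume that $\gamma_K>0$, so that all $e_i$
are negative. Then every $(v,h)\in\cZ_\tau$ has $v=0$, so $\cZ_\tau$ is
identified with a space of polynomials $h\in\cL_\tau$ with $\tau h=0$ in
$\Omega^*$. Choose $i$ with $\tau\xi_i\not\equiv0$ in $\Omega^*$. The
subspace $\{q\xi_i:\deg q<-e_i\}$ of $\cL_\tau$ contains no such $h\neq0$.
By \eqref{basic},
$\kf(\tau)\ge\dim\cL_\tau-\dim\cZ_\tau\ge-e_i\ge\gamma_K$.

For the second claim let $k_i$ be maximal. Take $\theta$ from
Lemma~\ref{lem:scalar} with $m=\ell+1-2k_i$ and $\beta=\alpha$, and put
$\tau=c\,\theta\,\xi_i\xi_i^*$ with $c>0$.
\end{proof}

\subsection{Parameters of finite index zero}
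Number the $k_i$ so that $e_i\ge0$ exactly for $i\le q$. For $i\le q$ fix
a polynomial $r_i$ of degree $e_i$ with simple zeros in $\dC_+$, and let
$R$ be the $q\times p$ matrix $(\diag(r_1,\dots,r_q)\ \ 0)$.

\begin{prop}\label{prop:zero}
The admissible functions with $\kf(\tau)=0$ are exactly the functions
$\tau=\Pi+R^\#\theta R$, where $\Pi=\Pi^\#$ is an admissible matrix
polynomial and $\theta$ is a $q\times q$ Nevanlinna function with
$\theta=o(z)$ for even $\ell$ and $\theta=o(1)$ for odd $\ell$.
\end{prop}

\begin{proof}
Such a $\tau$ is admissible. For $f\in\cR_N$ with large $N$ one has
$[f,f]_\Pi=0$, and hence $[f,f]_\tau=[Rf,Rf]_\theta\ge0$.

Conversely, let $\tau$ be admissible with $\kf(\tau)=0$. Put $r_i=1$ for
$i>q$ and $\wt R=\diag(r_1,\dots,r_p)$. Suppose first that $\tau$ is
holomorphic at the zeros of the $r_i$. Let $\Pi_{ij}$ be the polynomial
of degree less than $e_i^++e_j^+$ which interpolates $\tau_{ij}$ at the
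zeros of $r_i^\#r_j$. Then $\Pi=\Pi^\#$, and
$\wt\theta=(\wt R^\#)^{-1}(\tau-\Pi)\wt R^{-1}$ is holomorphic wherever
$\tau$ is. If the poles of $f\in\cR_1$ avoid the zeros of the $r_i$, then
$h=\wt R^{-1}f\in\cV_\tau$ and $h^\#\Pi h=O(z^{-3})$. Thus
$[f,f]_{\wt\theta}=[h,h]_\tau\ge0$ by Lemma~\ref{lem:approx}, and
$\wt\theta$ is a Nevanlinna function. In particular, $\tau$ has no poles
in $\dC_+$. Since some choice of the $r_i$ avoids the poles of $\tau$, the
supposition holds for every choice.

For $i>q$ one has $\wt\theta_{ii}=\tau_{ii}=o(1/z)$, so
$\wt\theta_{ii}=0$. By the integral representation of $\wt\theta$, its
$i$th row and column are constant, and their contribution can be included
in $\Pi$. The remaining $q\times q$ block $\theta$ is
$o(z^{2n+1-\ell})$ by \eqref{adm}. Consequently
$\Pi=\tau-R^\#\theta R$ is admissible.
\end{proof}

\section{Schur algorithm}

\subsection{Resolvent pairs}
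Let $\cG$ be the group of rational $2p\times2p$ matrix functions
$G=(G_{ij})_{i,j=1}^2$ which are holomorphic and invertible at $\infty$
and satisfy $G_{12}(\infty)=0$. A matrix function $W$ is called
\emph{$J$-unitary} if $W^\#JW=J$. Put
\[
 A_\ell=\begin{pmatrix}z^{\ell+1}I&-z^{\ell+1}s\\0&I\end{pmatrix},\qquad
 B_{\ell,K}=\begin{pmatrix}z^{K-\ell-1}&0\\0&z^{-K}\end{pmatrix}.
\]
Then $A_\ell^\#JA_\ell=z^{\ell+1}J$ and
$B_{\ell,K}^\#JB_{\ell,K}=z^{-\ell-1}J$.

\begin{defn}
A \emph{resolvent pair} $(W,K)$ for $\bs$ consists of a $J$-unitary
matrix polynomial $W$ and a matrix $K=\diag(k_i)$ with integers
$0\le k_i\le\ell+1$, such that
\begin{equation}\label{G}
 G:=A_\ell WB_{\ell,K}\in\cG .
\end{equation}
\end{defn}

Observe that $G$ is $J$-unitary and that $W^{-1}=-JW^\#J$ is a
polynomial.

\begin{prop}\label{prop:alg}
Every sequence $\bs$ has a resolvent pair.
\end{prop}

\begin{proof}
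For $\ell=-1$ take $W=I$ and $K=0$. Let $(W,K)$ be a resolvent pair for
$(s_0,\dots,s_{\ell-1})$, with associated function $G$. Then
\begin{equation}\label{step}
\begin{split}
 \wt G:=A_\ell WB_{\ell,K}
 &=\begin{pmatrix}zI&s_\ell\\0&I\end{pmatrix}G
   \begin{pmatrix}z^{-1}I&0\\0&I\end{pmatrix}\\
 &=\begin{pmatrix}G_{11}+z^{-1}s_\ell G_{21}&zG_{12}+s_\ell G_{22}\\
   z^{-1}G_{21}&G_{22}\end{pmatrix}
\end{split}
\end{equation}
is holomorphic at $\infty$. Its value there is block upper triangular and
$J$-unitary, so
\[
 \wt G(\infty)=\begin{pmatrix}X&0\\0&X^{-*}\end{pmatrix}
 \begin{pmatrix}I&-\Delta\\0&I\end{pmatrix},\qquad\Delta=\Delta^* .
\]
It suffices to find a constant $J$-unitary matrix $C$ and new indices
$0\le\wh k_i\le\ell+1$ such that
\begin{equation}\label{goal}
 \begin{pmatrix}I&-\Delta\\0&I\end{pmatrix}C
 \ \text{ is block lower triangular},\quad
 T=B_{\ell,K}CB_{\ell,\wh K}^{-1}\ \text{ is a polynomial}.
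\end{equation}
Indeed, $(WT,\wh K)$ is then a resolvent pair for $\bs$, with associated
function $\wt GC$. If $\Delta=0$, take $C=I$ and $\wh K=K$.

In general, write $\Delta=U\Delta_0U^*$ by Lemma~\ref{lem:normal}, with
the coordinates ordered by increasing $k_i$. Then $U_{ij}=(U^{-1})_{ij}=0$
whenever $k_i<k_j$. The matrix $C_1=\diag(U,U^{-*})$ is $J$-unitary,
\[
 B_{\ell,K}C_1B_{\ell,K}^{-1}=\diag(z^KUz^{-K},\,z^{-K}U^{-*}z^K)
\]
is a polynomial, and
$\left(\begin{smallmatrix}I&-\Delta\\0&I\end{smallmatrix}\right)C_1
=C_1\left(\begin{smallmatrix}I&-\Delta_0\\0&I\end{smallmatrix}\right)$.
So it is enough to solve \eqref{goal} for $\Delta_0$, and this can be done
block by block. Let $\Delta_1$ be a block of $\Delta_0$ in the coordinates
$\{i,j\}$, where $i=j$ for a block of size one.

If $\Delta_1=0$ or $k_i+k_j\ge\ell+1$, keep $k_i$ and $k_j$ and take
\[
 C=\begin{pmatrix}I&\Delta_1\\0&I\end{pmatrix},\qquad
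 T=\begin{pmatrix}I&z^{k_i+k_j-\ell-1}\Delta_1\\0&I\end{pmatrix}.
\]
Otherwise put $\wh k_i=\ell+1-k_j$ and $\wh k_j=\ell+1-k_i$, and take
\[
 C=\begin{pmatrix}0&\Delta_1\\-\Delta_1&I\end{pmatrix},\qquad
 T=\begin{pmatrix}0&\Delta_1\\-\Delta_1&z^{\ell+1-k_i-k_j}I\end{pmatrix}.
\]
In the second case $\Delta_1^2=I$, so that $C$ is $J$-unitary and
$\left(\begin{smallmatrix}I&-\Delta_1\\0&I\end{smallmatrix}\right)C
=\left(\begin{smallmatrix}I&0\\-\Delta_1&I\end{smallmatrix}\right)$.
Thus \eqref{goal} holds in both cases.
\end{proof}

\subsection{Kronecker indices}
Let $(W,K)$ be any resolvent pair for $\bs$.

\begin{lem}\label{lem:transfer}
Let $a,b$ be integers with $a+b\in\{\ell+1,\ell+2\}$, let $\bh=(v,h)$ be
rational, and let $(u,f)=W\bh$. Then
\[
 u-sf=O(z^{-a-1}),\ f=O(z^{b-1})
 \iff z^{-K}v=O(z^{-a-1}),\ z^Kh=O(z^{b-1}).
\]
\end{lem}

\begin{proof}
Consider the rational pairs whose first component is $O(z^{\ell-a})$ and
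whose second component is $O(z^{b-1})$. Since $\ell-a$ equals $b-1$ or
$b-2$, and $G_{12}=O(1/z)$, this set is invariant under the group $\cG$.
The right side says that $B_{\ell,K}^{-1}\bh$ belongs to the set. The left
side says the same about $A_\ell W\bh=GB_{\ell,K}^{-1}\bh$.
\end{proof}

\begin{prop}\label{prop:rank}
One has $\rho_j=\#\{i:k_i>j\}$ for $0\le j\le\ell$. With the notation
\eqref{kmin} and \eqref{gam},
\begin{equation}\label{ranks}
 \nu_0(S_n)=\sum_i|e_i|,\qquad \km=\nu_-(S_n)+\sum_ie_i^+,\qquad
 \gamma=\gamma_K .
\end{equation}
\end{prop}

\begin{proof}
Let $a,b\ge0$ and $a+b\in\{\ell+1,\ell+2\}$. For $f=\sum_{j<b}f_jz^j$ and
$0\le i<a$, the coefficient of $z^{-i-1}$ in $sf$ is
$-\sum_js_{i+j}f_j$. Hence $\ker H_{a,b}$ is isomorphic to the space of
polynomial pairs $(u,f)$ which satisfy the left side of
Lemma~\ref{lem:transfer}. As $W$ acts bijectively on polynomial pairs,
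counting the pairs on the right side gives
\[
 \dim\ker H_{a,b}=\sum_i\bigl((b-k_i)^++(k_i-a)^+\bigr).
\]
Take $a=\ell+1-j$ and subtract the cases $b=j$ and $b=j+1$. This gives
$p-\rho_j=\#\{i:k_i\le j\}$, and the formulas for $\km$ and $\gamma$
follow. The choice $a=b=n+1$ gives the formula for $\nu_0(S_n)$.
\end{proof}

\section{Description of solutions}

\subsection{The index formula}
Theorem~\ref{thm:B} is contained in Propositions~\ref{prop:alg}
and~\ref{prop:rank} and the following result.

\begin{thm}\label{thm:index}
Let $(W,K)$ be a resolvent pair for $\bs$. Then $\varphi=\cT_W[\tau]$ is a
bijection between the admissible functions $\tau$ and the meromorphic
functions $\varphi$ satisfying \eqref{exp}, and
\begin{equation}\label{index}
 \kappa(\varphi)=\km+\kf(\tau).
\end{equation}
The functions $\psi=z^{\ell+1}(\varphi-s)$ and
$\sigma=z^{\ell+1}z^{-K}\tau z^{-K}$ are related by $\psi=\cT_G[\sigma]$,
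and they satisfy \eqref{int} simultaneously.
\end{thm}

\begin{proof}
\emph{Step 1: the bijection.} Conditions \eqref{exp} and \eqref{adm} mean
that $\psi=o(1)$ and $\sigma=o(1)$, respectively. If $\sigma=o(1)$, then
$G_{21}\sigma+G_{22}$ tends to the invertible matrix $G_{22}(\infty)$, and
$\cT_G[\sigma]=o(1)$. The same applies to $G^{-1}$. So $\cT_G$ is a
bijection of the set of meromorphic functions which are $o(1)$. Since
\[
 A_\ell\begin{pmatrix}\varphi\\I\end{pmatrix}
 =\begin{pmatrix}\psi\\I\end{pmatrix},\qquad
 B_{\ell,K}^{-1}\begin{pmatrix}\tau\\I\end{pmatrix}
 =\begin{pmatrix}\sigma\\I\end{pmatrix}z^K,
\]
the relation $\psi=\cT_G[\sigma]$ is equivalent to
\begin{equation}\label{graphs}
 W\begin{pmatrix}\tau\\I\end{pmatrix}
 =\begin{pmatrix}\varphi\\I\end{pmatrix}\Phi,\qquad
 \Phi=(G_{21}\sigma+G_{22})z^K ,
\end{equation}
that is, to $\varphi=\cT_W[\tau]$.

\emph{Step 2: the integrability condition.} Let $G_0=G(\infty)$. Then
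$\psi=\cT_{G_0}[\sigma]+O(1/z)$. From $G_0^*JG_0=J$ one gets
$\IM\cT_{G_0}[\sigma]=Y^{-*}(\IM\sigma)Y^{-1}$, where
$Y=G_{21}(\infty)\sigma+G_{22}(\infty)$ has an invertible limit. Hence
\eqref{int} holds for $\psi$ if and only if it holds for $\sigma$.

\emph{Step 3: the index of $\varphi$.} Choose $\Omega$ so that $\varphi$
and $\tau$ are holomorphic and $\Phi$ is invertible in $\Omega$. The
function $\varphi$ satisfies \eqref{frame} with the given $s$ and with
$-(n+1)I$ in place of $E$. Mark the corresponding spaces with the
subscript $\varphi$. One has $\cR_1\subset\cV_\varphi$, and
$\langle\cdot,\cdot\rangle=[\cdot,\cdot]_\varphi$ on $\cR_1$ because
$s=O(1/z)$. By Lemma~\ref{lem:approx},
\[
 \kappa(\varphi)\le\nu_-(\cV_\varphi)=\kf(\varphi)\le\kappa(\varphi).
\]
The space $\cL_\varphi$ consists of the polynomials of degree at most $n$.
Its Gram matrix is $S_n$, since
$\langle xz^i,yz^j\rangle=y^*s_{i+j}x$. So \eqref{graph} gives
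\begin{equation}\label{phiside}
 \kappa(\varphi)=\nu_-(S_n)+\nu_0(S_n)+\nu_-(\cY_\varphi)
 -\dim\cZ_\varphi .
\end{equation}

\emph{Step 4: comparison with $\tau$.} A pair in $\cR\times\cR$ belongs to
$\cX_\tau$ if and only if its residue at each $w\in\Omega$ lies in the
range of $\binom{\tau(w)}{I}$. As $W^{\pm1}$ are polynomials,
\eqref{graphs} yields $W\cX_\tau=\cX_\varphi$. Lemma~\ref{lem:transfer}
with $a=b=n+1$ then yields $W\cY_\tau=\cY_\varphi$. The form
$\{\cdot,\cdot\}$ is preserved because $W^\#JW=J$, so
$\nu_-(\cY_\varphi)=\nu_-(\cY_\tau)$.

For a polynomial pair $\bff=(u,f)$, the condition $u=\varphi f$ in
$\Omega^*$ means that $\bff^\#J\binom{\varphi}{I}=0$ in $\Omega$. If
$\bff=W\bh$, then
$\bff^\#J\binom{\varphi}{I}\Phi=\bh^\#J\binom{\tau}{I}$ by \eqref{graphs}.
Hence $W\cZ_\tau=\cZ_\varphi$. Comparing \eqref{phiside} with
\eqref{basic}, one obtains
\[
 \kappa(\varphi)=\nu_-(S_n)+\nu_0(S_n)-\sum_i(-e_i)^++\kf(\tau),
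\]
where both sides may be infinite. By \eqref{ranks} this is \eqref{index}.
\end{proof}

\subsection{Solvability of the Hamburger problem}\label{sec:solv}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The parameter $\tau=0$ gives the rational solution
$\varphi_0=w_{12}w_{22}^{-1}$ of index $\km$. By \eqref{index},
\eqref{ranks}, and Proposition~\ref{prop:gap}, every other solution has
index at least $\km+\gamma$, and each index $\kappa\ge\km+\gamma$ is
attained by infinitely many rational solutions. For a rational solution
one has $\psi=O(1/z)$, so that \eqref{int} holds. All these rational
functions therefore solve the moment problem as well.
\end{proof}

The next corollary is the matrix form of the Curto--Fialkow type criterion
in \cite[Theorem~1.3]{DHS}.

\begin{cor}
For $\ell\ge0$ and $\kappa=\nu_-(S_n)$ the following are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
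\item $MP_\kappa(\bs,\ell)$ is solvable;
\item $\rho_{n+1}=0$;
\item there are $p\times p$ matrices $\alpha_0,\dots,\alpha_n$ with
$s_j=s_{j-n-1}\alpha_0+\dots+s_{j-1}\alpha_n$ for $n<j\le\ell$;
\item $\bs$ can be extended by Hermitian matrices
$s_{\ell+1},\dots,s_{2n+2}$ so that $\nu_-(S_{n+1})=\nu_-(S_n)$.
\end{enumerate}
When they hold, the solution is unique if and only if $\rho_n=0$.
\end{cor}

\begin{proof}
The $\rho_j$ are nonincreasing. So Theorem~\ref{thm:A} gives
(i)$\Leftrightarrow$(ii) and the last claim, while
(ii)$\Leftrightarrow$(iii) is the definition of $\rho_{n+1}$.

Assume (i), so that $\kappa(\varphi_0)=\kappa$. Since $W$ is $J$-unitary,
the rational function $\varphi_0$ satisfies $\varphi_0^\#=\varphi_0$. Its
Laurent coefficients at $\infty$ extend $\bs$, and Theorem~\ref{thm:A} for
the extended sequence gives $\nu_-(S_{n+1})\le\kappa$. This proves (iv).

Assume (iv). By Lemma~\ref{lem:inertia}, $\ker S_n$ is contained in
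$\ker S_{n+1}$ under the natural embedding. Hence the range of the block
column $(s_{n+1+i})_{i=0}^n$ lies in the range of $S_n$, which implies
(iii).
\end{proof}

\begin{ex}
Let $p=\ell=2$ and
\[
 s_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
 s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 s_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Both $S_0$ and $S_1$ are singular, $\nu_-(S_1)=\nu_0(S_1)=1$, and
$(\rho_0,\rho_1,\rho_2)=(2,1,0)$. Thus $\km=1$ and $\gamma=0$. One checks
directly that
\[
 W=\begin{pmatrix}0&-1&-z&0\\0&0&-1&0\\0&z&z^2&-1\\1&0&0&z\end{pmatrix},
 \qquad K=\diag(2,1),
\]
is a resolvent pair. By Proposition~\ref{prop:zero}, the solutions of
index $\nu_-(S_1)=1$ are
\[
 \varphi(z)=-\frac{1}{z^3+\theta(z)}
 \begin{pmatrix}z^2&z\\z&1\end{pmatrix},
\]
where $\theta=o(z)$ is any scalar Nevanlinna function. So the uniqueness
in Theorem~\ref{thm:DHS} fails for $p=2$. Its criterion fails too: if
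$s_0$ and $s_1$ are replaced by zero, then $\nu_-(S_1)=0$ and
$\nu_0(S_1)=3$, but the problem is solvable exactly for $\kappa\ge1$.
\end{ex}

\subsection{The Stieltjes problem}
Let $\ell\ge0$, and mark the objects belonging to
$\bs'=(s_1,\dots,s_\ell)$ with a prime. Then $s'=zs+s_0$. The function
$\varphi'=z\varphi+s_0$ has the same index as $z\varphi$, and
\begin{equation}\label{same}
 z^{\ell}(\varphi'-s')=z^{\ell+1}(\varphi-s)=\psi .
\end{equation}
The classical substitution $z\mapsto z^2$ allows one to treat $\bs$ and
$\bs'$ together.

\begin{lem}\label{lem:common}
There are resolvent pairs $(W,K)$ for $\bs$ and $(W',K')$ for $\bs'$ which
have the same function $G$ in \eqref{G}, and for which
$k_i=\lceil m_i/2\rceil$ and $k_i'=\lfloor m_i/2\rfloor$ with integers
$m_i$.
\end{lem}

\begin{proof}
Run the algorithm of Proposition~\ref{prop:alg} on the sequence
$(s_0,0,s_1,0,\dots,0,s_\ell)$, whose last index is $2\ell$. We claim that
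after each even step the associated function is an even function of $z$.
After step $0$ it is constant. Suppose that after step $2j$ it is an even
function $F=(F_{ik})$, so that $F_{12}=O(z^{-2})$. By \eqref{step}, step
$2j+1$ has $\Delta=0$ and $C=I$. Step $2j+2$ then produces
\[
 \begin{pmatrix}F_{11}+z^{-2}s_{j+1}F_{21}&z^2F_{12}+s_{j+1}F_{22}\\
 z^{-2}F_{21}&F_{22}\end{pmatrix}C
\]
with a constant $C$, and this is again even.

Thus the final pair $(\wh W,M)$, where $M=\diag(m_i)$ and
$0\le m_i\le2\ell+1$, has an associated function of the form $G(z^2)$ with
a $J$-unitary $G\in\cG$. Define $K$ and $K'$ as in the statement, put
$D=K-K'$, and set
\[
 W=A_\ell^{-1}GB_{\ell,K}^{-1},\qquad
 W'=(A'_{\ell-1})^{-1}GB_{\ell-1,K'}^{-1}.
\]
Both functions are $J$-unitary, and it remains to show that they are
polynomials. The function which plays the role of $s$ for the interlaced
sequence is $zs(z^2)$. Using this, $2K=M+D$, and $2K'=M-D$, one finds
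\begin{align*}
 W(z^2)&=\begin{pmatrix}z^{-1}I&0\\0&I\end{pmatrix}\wh W(z)
 \begin{pmatrix}z^{I-D}&0\\0&z^{D}\end{pmatrix},\\
 W'(z^2)&=\begin{pmatrix}zI&s_0\\0&I\end{pmatrix}\wh W(z)
 \begin{pmatrix}z^{D-I}&0\\0&z^{-D}\end{pmatrix}.
\end{align*}
The only possible finite singularity of the right sides is a simple pole
at $0$. The left sides are even, so this pole is absent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Theorem~\ref{thm:index} to both pairs of Lemma~\ref{lem:common}. By
\eqref{same}, the functions $\varphi$ and $\varphi'$ have the same
$\sigma=\cT_{G^{-1}}[\psi]$. Their parameters are therefore
\[
 \tau=z^{-\ell-1}z^K\sigma z^K,\qquad
 \tau'=z^{-\ell}z^{K'}\sigma z^{K'}=z\,z^{-D}\tau z^{-D},
\]
and \eqref{index} for $\bs'$ is \eqref{stind}.

The choice $\sigma=0$ gives the indices $(\km,\km')$. If
$\sigma\not\equiv0$, then $\kf(\tau)\ge\gamma$ and $\kf(\tau')\ge\gamma'$
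by Proposition~\ref{prop:gap}. It remains to realize every pair of finite
indices $\alpha\ge\gamma$, $\alpha'\ge\gamma'$ by infinitely many
parameters. Choose $i$ with maximal $m_i$. Then $k_i$ and $k_i'$ are both
maximal, and by \eqref{gam}
\[
 2\alpha\ge\ell+1-2k_i,\qquad 2\alpha'\ge\ell-2k_i' .
\]
If $k_i=k_i'$, apply Lemma~\ref{lem:scalar} with $m=\ell+1-2k_i$ to the
pair $(\alpha,\alpha')$, and take $\tau=c\,\theta\,\xi_i\xi_i^*$ with
$c>0$; then $\tau'=z\tau$. If $k_i=k_i'+1$, apply it with $m=\ell-2k_i'$
to the pair $(\alpha',\alpha)$, and take
$\tau'=c\,\theta\,\xi_i\xi_i^*$; then $\tau=z\tau'$. In both cases
$\sigma=o(1)$, $\kf(\tau)=\alpha$, and $\kf(\tau')=\alpha'$. This proves
the solvability criterion and the statement on uniqueness.
\end{proof}

\appendix
\section{Two lemmas on Hermitian forms}

Both lemmas are standard; proofs are included for completeness.

\begin{lem}\label{lem:inertia}
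Let $\cL$ be a finite-dimensional subspace of a space $\cV$ with a
Hermitian form. Then
\[
 \nu_-(\cV)=\nu_-(\cL)+\nu_0(\cL)+\nu_-(\cL^\perp)
 -\dim(\cL\cap\cV^\perp).
\]
\end{lem}

\begin{proof}
Write $\cL=\cL_1\dotplus\cL_2\dotplus\cL_3$, where
$\cL_3=\cL\cap\cV^\perp$, $\cL_2\dotplus\cL_3=\cL\cap\cL^\perp$, and
$\cL_1$ is nondegenerate. Then $\cV=\cL_1\oplus\cL_1^\perp$, and no
nonzero vector of $\cL_2$ is orthogonal to $\cL_1^\perp$. Hence there is a
subspace $\cL_2'\subset\cL_1^\perp$ of dimension $\dim\cL_2$ such that
$\cH=\cL_2\dotplus\cL_2'$ has a Gram matrix
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. The space
$\cH$ is nondegenerate and $\nu_-(\cH)=\dim\cL_2$. With
$\cV_0=(\cL_1\oplus\cH)^\perp$ one has $\cV=\cL_1\oplus\cH\oplus\cV_0$ and
$\cL^\perp=\cL_2\oplus\cV_0$. Therefore
$\nu_-(\cV)=\nu_-(\cL)+\dim\cL_2+\nu_-(\cL^\perp)$.
\end{proof}

\begin{lem}\label{lem:normal}
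Every Hermitian matrix can be written as $\Delta=U\Delta_0U^*$, where $U$
is invertible and lower triangular, and $\Delta_0$ is, after a
simultaneous permutation of rows and columns, a direct sum of blocks $0$,
$\pm1$, and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{lem}

\begin{proof}
One may scale a column or add a multiple of it to a later column,
provided the conjugate operation is performed on the rows. If the first
row is zero, split it off. Otherwise let $j$ be the first index with
$\Delta_{1j}\ne0$. If $j=1$, scale $\Delta_{11}$ to $\pm1$ and clear the
rest of the first row and column. If $j>1$, scale $\Delta_{1j}$ to $1$ and
use column $j$ to clear $\Delta_{1m}$ for $m>j$. The first column is now
$\xi_j$, and it can be used to clear $\Delta_{jm}$ for all $m>1$,
including the real entry $\Delta_{jj}$. In each case one block splits off,
and induction applies to the remaining coordinates.
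\end{proof}

\end{document}
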